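\documentclass[twocolumn,aps,prd,nofootinbib,10pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\begin{document}

\title{Modular theory, the mass gap, and the rate of approach to Tsirelson's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The largest Bell-CHSH correlation of the vacuum between two opposite wedges at distance $d$ is shown to be $2\sqrt2$ minus a term of exact order $1/\ln^2(1/md)$ as $d\to0$, where $m$ is the mass gap. The result holds for free and interacting local theories in three or more spacetime dimensions, with explicit universal constants. Without a mass gap, the supremum is $2\sqrt2$ at every distance. For the free scalar field the observables are given in closed form.
\end{abstract}

\maketitle

\section{Introduction}

In relativistic Quantum Field Theory, entanglement is a property of the local algebras as much as of the states, and Tomita-Takesaki theory is the natural tool for studying it~\cite{Witten}. The Bell-CHSH inequality~\cite{Bell,CHSH} gives this entanglement an operational measure, which runs from the classical value $2$ to Tsirelson's bound $2\sqrt2$~\cite{Tsirelson}.

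Summers and Werner proved that the supremum $2\sqrt2$ is reached in the vacuum for complementary wedges~\cite{SW12,SW3}. Such wedges touch along their edge. If they are moved a distance $d$ apart in a theory with mass gap $m>0$, the supremum $\beta(d)$ obeys~\cite{SW95,Summers}
\begin{equation}
2\sqrt2-\beta(d)\ \ge\ \frac{2\sqrt2}{7+4\sqrt2}\,\big(1-e^{-md}\big). \label{SWbound}
\end{equation}
Although $\beta(d)\to2\sqrt2$ as $d\to0$, to our knowledge the rate has not been determined.

Recent work has aimed at explicit observables. De Fabritiis {\it et al.}~\cite{Source} combined Weyl operators with modular test functions for the massive scalar field in $1+3$ dimensions, and obtained a correlator of about $2.19$. Its terms are not products of local Hermitian observables, and it was later recognized that this value does not certify a violation~\cite{Journey}. Violations approaching $2\sqrt2$ have since been obtained with Weyl polynomials~\cite{WeylPoly}, with smeared spinor fields~\cite{DV} and with Majorana bilinears~\cite{Bilinears}. These constructions concern free fields in complementary wedges, and Ref.~\cite{Journey} lists interacting theories as an open direction. On the lattice, the deficit from $2\sqrt2$ for two adjacent Ising half-chains is a power of the correlation length, up to logarithms~\cite{Ising}.

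Here we find the rate for separated wedges, in free and interacting theories alike. With $L=\ln(1/md)$, we prove that
\begin{equation}
\frac{c_0-o(1)}{L^2}\ \le\ 2\sqrt2-\beta(d)\ \le\ \frac{8.56\,c_0+o(1)}{L^2} \label{law}
\end{equation}
as $d\to0$, where $c_0=\pi^4/(2\sqrt2)$. The left inequality replaces the linear term in Eq.~\eqref{SWbound} by an inverse square logarithm. The right one gives violations of the optimal order, with Hermitian observables in strictly separated regions.

Section~\ref{S2} lists the assumptions, and Section~\ref{S3} collects the facts on Weyl operators and bosonization that will be needed. The theorem is stated in Section~\ref{S4}. The upper bound on $\beta(d)$ is derived from modular theory in Section~\ref{S5}. In Section~\ref{S6} we show that every theory violates the inequality at least as much as free fields of the same mass, and in Section~\ref{S7} we construct observables for the latter. Section~\ref{S8} contains the conclusions. Appendices~\ref{A} and~\ref{B} supply the remaining estimates.

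\section{Quantum Field Theory framework}\label{S2}

Let the spacetime dimension be at least three, and set $W_R=\{x^1>|x^0|\}$, $W_L=-W_R$. We consider von Neumann algebras ${\cal A}({\cal O})$ attached to bounded open regions and acting on a separable Hilbert space ${\cal H}$. The algebra of a wedge is generated by those of the regions it contains. We assume the following~\cite{Haag}.

i) The net is isotonous and local. It is covariant under a continuous unitary representation $U$ of the connected Poincar\'e group with positive energy.

ii) The vacuum $\Omega$ is the only translation invariant unit vector, up to a phase. It is cyclic for ${\cal M}={\cal A}(W_R)$, and ${\cal K}=\Omega^\perp\ne\{0\}$.

iii) Wedge duality holds: ${\cal A}(W_L)={\cal M}'$.

These properties hold for the free scalar field, and more generally for local nets generated by Bose Wightman fields with a unique vacuum~\cite{BW}. We write $\omega=\langle\Omega|\cdot\,\Omega\rangle$. By the cluster theorem~\cite{Haag}, $U(z)\to|\Omega\rangle\langle\Omega|$ weakly when the translation $z$ goes to infinity in a spacelike direction.

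Introduce the positive operators $P_\pm=P^0\mp P^1$ and the translation by $d$ along the $x^1$ axis,
\begin{equation}
V_d=e^{-idP^1}=e^{\frac{id}{2}(P_+-P_-)} .
\end{equation}
Neither $P_+$ nor $P_-$ has a kernel in ${\cal K}$. Indeed, such a kernel is the spectral subspace of one open null ray. Arbitrarily small rotations map it to an orthogonal subspace, so it vanishes by continuity.

The mass gap is $m=\inf{\rm spec}(P^0|_{\cal K})\ge0$. Boosting $P^0\ge m$ gives $e^{-s}P_++e^{s}P_-\ge2m$ on ${\cal K}$ for all real $s$. Since also $P_+P_-\le(P^0)^2$, we have
\begin{equation}
\inf{\rm spec}\,(P_+P_-|_{\cal K})=m^2 . \label{gap}
\end{equation}

Finally, let $J$ and $\Delta=e^{-2\pi K}$ be the modular conjugation and the modular operator of $({\cal M},\Omega)$. Thus $J\Delta^{1/2}A\Omega=A^\dagger\Omega$ for $A\in{\cal M}$, and $J{\cal M}J={\cal M}'$~\cite{BR}. Lightlike translations move $W_R$ into itself, so Borchers' theorem~\cite{Borchers} gives
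\begin{equation}
\Delta^{it}P_\pm\Delta^{-it}=e^{\mp2\pi t}P_\pm,\qquad JP_\pm J=P_\pm . \label{Borchers}
\end{equation}

\section{Weyl operators and the chiral current}\label{S3}

On a bosonic Fock space, the Weyl operators ${\cal W}_h=e^{i(a_h+a_h^\dagger)}$ have the vacuum expectation values
\begin{equation}
\langle{\cal W}_{h_1}\!\cdots{\cal W}_{h_r}\rangle
=e^{-\frac12\sum_k\|h_k\|^2-\sum_{k<l}\langle h_k|h_l\rangle}. \label{Weyl}
\end{equation}
A closed real subspace $H$ of the one-particle space is {\it standard} if $H+iH$ is dense and $H\cap iH=\{0\}$. The Weyl operators of $H$ and those of its symplectic complement $H'$ generate von Neumann algebras that are each other's commutants~\cite{EO}.

The example we need is the chiral current $\rho(x)$, $x\in\mathbb R$. For $p>0$, its modes $\rho_p=\int dx\,e^{ipx}\rho(x)$ annihilate the vacuum and satisfy
\begin{equation}
[\rho_p,\rho_{p'}^\dagger]=p\,\delta(p-p') .
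\end{equation}
Its one-particle space is ${\cal K}_0=L^2(\mathbb R_+,dp)$. Real test functions supported in $x>0$ define a standard subspace $H_0$. The following three known facts will be used.

{\it Uniqueness}~\cite{LW}. Let $H\neq\{0\}$ be standard, and let $P\ge0$ have no kernel and satisfy $e^{isP}H\subset H$ for $s\ge0$. Then $(H,e^{isP})$ is unitarily equivalent to a direct sum of copies of $(H_0,e^{isp})$.

{\it Massive fields}~\cite{BT15}. Take $N$ independent currents $\rho_a$. Let ${\cal R}$ be the von Neumann algebra generated by the Weyl operators of $H_0^{\oplus N}$, and put
\begin{equation}
Q_+=\sum_a\!\int_0^\infty\!\! dp\,\rho_{a,p}^\dagger\rho_{a,p},\quad
Q_-=\sum_a\!\int_0^\infty\!\frac{dp}{p^2}\rho_{a,p}^\dagger\rho_{a,p}. \label{Q}
\end{equation}
With $P_+=Q_+$ and $P_-=M^2Q_-$, the algebra ${\cal R}$ is the right wedge algebra of $N$ free scalar fields of mass $M$ in $1+1$ dimensions. Its modular group dilates $x$, and $V_d$ is the second quantization of
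\begin{equation}
v_d=e^{\frac{id}{2}(p-M^2/p)} .
\end{equation}

{\it Bosonization}~\cite{CR,BT13}. The Fock space of one current is the neutral subspace of a free complex chiral fermion $\psi$, with $\rho=\;:\!\psi^\dagger\psi\!:$ and with the same translations and dilations. For $\psi(f)=\int f\psi$ and real $g$ one has $\|\psi(f)\|=\|f\|_2$ and
\begin{equation}
e^{i\rho(g)}\psi(f)e^{-i\rho(g)}=\psi(e^{-ig}f). \label{gauge}
\end{equation}
Neutral polynomials in $\psi(f)$ and $\psi(f)^\dagger$, with $f$ supported in $x>0$, belong to the half-line algebra of the current. On this half-line the vacuum is the gauge invariant quasi-free state with
\begin{equation}
\omega\big(\psi(f)^\dagger\psi(g)\big)=\langle f|(1+e^{2\pi k})^{-1}g\rangle , \label{Fermi}
\end{equation}
where $k=\pm i(x\partial_x+\frac12)$ generates the dilations. The sign will play no role.

\section{The Bell-CHSH inequality at finite distance}\label{S4}

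Alice chooses two Hermitian contractions $A_1,A_2$ in the algebra $V_d{\cal M}V_d^\dagger$ of the right wedge displaced by $d$. Bob chooses two Hermitian contractions $B_1,B_2$ in ${\cal A}(W_L)$. We set
\begin{equation}
{\cal C}=A_1(B_1+B_2)+A_2(B_1-B_2),\quad \beta(d)=\sup\omega({\cal C}).
\end{equation}
Every Hermitian contraction is an average of Hermitian unitaries, $A=\frac12\int_{-1}^1{\rm sign}(A-t)\,dt$. Dichotomic observables therefore give the same supremum. Define
\begin{equation}
c_0=\frac{\pi^4}{2\sqrt2},\qquad c_1=\Big(10-\frac{128}{9\pi^2}\Big)c_0<8.56\,c_0 .
\end{equation}

\noindent{\bf Theorem.} {\it Assume i)--iii), and for $m>0$ put $L=\ln(1/md)$.

(a) If $0<md\le1$, then
\begin{equation}
2\sqrt2-\beta(d)\ \ge\ \frac{c_0}{(L+4)^2+61}. \label{thmA}
\end{equation}

(b) If $m>0$, then as $md\to0$,
\begin{equation}
2\sqrt2-\beta(d)\ \le\ \frac{c_1+o(1)}{L^2}, \label{thmB}
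\end{equation}
where the term $o(1)$ depends only on $md$.

(c) If $m=0$, then $\beta(d)=2\sqrt2$ for every $d>0$.}

\medskip
Part (c) was known for dilation invariant theories~\cite{SW12,Summers}. Together with (a), it shows that the supremum equals Tsirelson's bound at a positive distance if and only if there is no mass gap.

\section{Tomita-Takesaki theory and the upper bound}\label{S5}

A large violation requires observables whose modular spectrum is concentrated near $K=0$~\cite{SW12,Bilinears}. On the other hand, only excitations with rapidity $|\theta|\lesssim L$ stay correlated across the distance $d$. Since $K$ and $\theta$ are conjugate variables, the two requirements compete. Let us make this quantitative.

\subsection{A bound on vacuum correlations}

Take Hermitian $A\in{\cal M}$ and $B\in{\cal M}'$ with zero vacuum expectation value, and set
\begin{equation}
\xi_A=\Delta^{1/4}A\Omega,\qquad \xi_B=\Delta^{-1/4}B\Omega .
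\end{equation}
Both vectors lie in ${\cal K}$. We use a continuation familiar from modular nuclearity~\cite{BL}. By Eq.~\eqref{Borchers}, the function
\begin{equation}
\big\langle\Delta^{i\bar z}B\Omega\,\big|\,e^{\frac{id}{2}(e^{-2\pi z}P_+-e^{2\pi z}P_-)}\Delta^{iz}A\Omega\big\rangle
\end{equation}
is constant for real $z$. In the strip $-\frac12\le{\rm Im}\,z\le0$, the exponential is a contraction and both vectors are defined. The function is continuous there and analytic inside, so it is constant. Its values at $z=0$ and $z=-i/4$ give
\begin{equation}
\omega(V_dAV_d^\dagger B)=\langle\xi_B|e^{-dP^0}\xi_A\rangle . \label{eucl}
\end{equation}

Hermiticity of $A$ implies $\|\Delta^{\pm1/4}\xi_A\|=\|A\Omega\|$. Hence
\begin{equation}
\|A\Omega\|^2=\langle\xi_A|\cosh(\pi K)\xi_A\rangle\ge\|\xi_A\|^2+\frac{\pi^2}{2}\|K\xi_A\|^2, \label{cosh}
\end{equation}
and the same holds for $B$.

On ${\cal K}$, define the rapidity $\Theta=\frac12\ln(P_+/P_-)$. Equation~\eqref{Borchers} gives $e^{-isK}\Theta e^{isK}=\Theta-s$. By the Stone-von Neumann theorem, ${\cal K}$ is a space of vector valued square integrable functions $\xi(\theta)$, with $\Theta=\theta$ and $K=-i\partial_\theta$. Moreover, the commuting operators $P^0$ and $\Theta$ satisfy $P^0\ge m\cosh\Theta$, by Eq.~\eqref{gap}. In Appendix~\ref{A} we prove that, for $md\le1$,
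\begin{equation}
(1+q)\!\int\! d\theta\,e^{-md\cosh\theta}\|\xi(\theta)\|^2\le\|\xi\|^2+\frac{\pi^2}{2}\|K\xi\|^2, \label{unc}
\end{equation}
where $q=\pi^4/[8(L+4)^2]$. Combining Eqs.~\eqref{eucl}--\eqref{unc} with the Cauchy-Schwarz inequality, we get
\begin{equation}
|\omega(V_dAV_d^\dagger B)|\le\frac{\|A\Omega\|\,\|B\Omega\|}{1+q}. \label{maxcorr}
\end{equation}

\subsection{Proof of part (a)}

Let $A_i,B_j$ be dichotomic observables of Alice and Bob, and put $\varepsilon=2\sqrt2-\omega({\cal C})$. The operators $\tilde B_{1,2}=(B_1\pm B_2)/\sqrt2$ anticommute and satisfy $\tilde B_1^2+\tilde B_2^2=2$. With $\zeta_i=(A_i-\tilde B_i)\Omega$, the usual sum of squares reads
\begin{equation}
\sqrt2\,\varepsilon=\|\zeta_1\|^2+\|\zeta_2\|^2 . \label{sos}
\end{equation}
Apply Eq.~\eqref{maxcorr} to $A_i$ and $\tilde B_i$ with their means subtracted. It shows that $\|\zeta_i\|^2$ is at least $q/(1+q)$ times the sum of their variances. Therefore
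\begin{equation}
\sqrt2\,\varepsilon\ge\frac{q}{1+q}\Big[4-\sum_i\omega(A_i)^2-\sum_j\omega(B_j)^2\Big]. \label{means}
\end{equation}

It remains to bound the means. Anticommutation gives ${\rm Re}\,\langle\tilde B_1A_2\Omega|\tilde B_2\Omega\rangle=0$, and so
\begin{equation}
\omega(\tilde B_1)=\langle\tilde B_1A_2\Omega|A_2\Omega\rangle={\rm Re}\,\langle\tilde B_1A_2\Omega|\zeta_2\rangle .
\end{equation}
Thus $\omega(\tilde B_1)^2\le2\|\zeta_2\|^2$, and likewise $\omega(\tilde B_2)^2\le2\|\zeta_1\|^2$. By Eq.~\eqref{sos},
\begin{equation}
\sum_j\omega(B_j)^2=\sum_j\omega(\tilde B_j)^2\le2\sqrt2\,\varepsilon .
\end{equation}
The same bound holds for Alice, because ${\cal C}$ is symmetric in the two parties. Equation~\eqref{means} now yields
\begin{equation}
\varepsilon\ge\frac{2\sqrt2\,q}{1+5q}=\frac{c_0}{(L+4)^2+5\pi^4/8}.
\end{equation}
Since $5\pi^4/8<61$, this proves Eq.~\eqref{thmA}.

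The argument used only the modular data of ${\cal M}$, Eqs.~\eqref{gap} and~\eqref{Borchers}, and the commutation of Bob's operators with ${\cal M}$ and with Alice's. It thus applies in $1+1$ dimensions as well.

\section{Comparison with free fields}\label{S6}

Let $\beta_N(Md)$ be the Bell-CHSH supremum for the $N$ free fields of mass $M$ described in Section~\ref{S3}. We claim that every theory obeying i)--iii) satisfies
\begin{equation}
\beta(d)\ge\beta_N(Md) \label{comparison}
\end{equation}
for all $N$ and all $M>0$ with $M^2\in{\rm spec}(P_+P_-|_{\cal K})$. The idea is that sums of local operators spread along the edge of the wedge behave as free fields. This is an instance of the noncommutative central limit theorem~\cite{GVV}, and we give the argument in full.

Fix Hermitian contractions $A_i\in{\cal R}$ and $B_j\in{\cal R}'$. By Kaplansky's density theorem~\cite{BR}, it suffices to consider contractions that are finite sums of terms $c\,{\cal W}_h+\bar c\,{\cal W}_h^\dagger$. Here $h=(h^1,\dots,h^N)$ has components in $H_0$ for Alice and in $H_0'$ for Bob. Translating Alice's operators replaces her vectors $h^a$ by $v_dh^a$. Let ${\cal G}$ be the Gram matrix of the resulting finite list of vectors in ${\cal K}_0$. By Eq.~\eqref{Weyl}, each joint moment of the four operators is a continuous function of ${\cal G}$.

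\subsection{Reproducing the Gram matrix}

In the given theory, consider
\begin{equation}
H=\overline{\{x\Omega:\ x=x^\dagger\in{\cal M},\ \omega(x)=0\}} .
\end{equation}
This is a standard subspace of ${\cal K}$, whose modular data are the restrictions of $J$ and $\Delta$. By wedge duality, $H'$ is obtained in the same way from ${\cal A}(W_L)$.

Let $E\ne0$ be the spectral projection of $P_+P_-|_{\cal K}$ for the interval $[M^2-\epsilon,M^2+\epsilon]$. By Eq.~\eqref{Borchers}, it commutes with $J$ and $\Delta$, and it also commutes with $P_+$. Hence $EH\subset H$ is standard in $E{\cal K}$, with symplectic complement $EH'\subset H'$, and $e^{isP_+}EH\subset EH$ for $s\ge0$. The uniqueness statement of Section~\ref{S3} provides an isometry $\iota:{\cal K}_0\to E{\cal K}$ such that
\begin{equation}
\iota H_0\subset H,\qquad \iota H_0'\subset H',\qquad \iota\,e^{isp}=e^{isP_+}\iota .
\end{equation}
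On $E{\cal K}$ we have $|P_--M^2/P_+|\le\epsilon/P_+$. For any $f\in{\cal K}_0$, it follows that
\begin{equation}
\|V_d\,\iota f-\iota\,v_df\|\le\big\|\min\!\big(2,\tfrac{\epsilon d}{2p}\big)f\big\| ,
\end{equation}
which tends to zero with $\epsilon$. The vectors $V_d\iota h^a\in V_dH$ of Alice and $\iota h^a\in H'$ of Bob thus reproduce ${\cal G}$ to any accuracy.

By Kaplansky's theorem again, each of these vectors is approximated by some $x^a\Omega$. Here $x^a$ is bounded and Hermitian, has zero mean, and is localized in a bounded part of the appropriate wedge.

\subsection{Reproducing the observables}

To each Weyl operator ${\cal W}_h$ associate the unitary
\begin{equation}
w_h=\prod_{a=1}^N\prod_{\nu=1}^n U(z_{a\nu})\,e^{ix^a/\sqrt n}\,U(z_{a\nu})^\dagger .
\end{equation}
The translations $z_{a\nu}$ point along the $x^2$ axis and are the same for all $h$. We take them so far apart that factors with different labels $(a,\nu)$ commute. They preserve both wedges, so $w_h$ belongs to the right party, and taking its adjoint reverses the sign of the $x^a$.

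Send the $z_{a\nu}$ to infinity one after another. By the cluster theorem,
\begin{equation}
\omega(w_{h_1}\!\cdots w_{h_r})\to\prod_a\big[\omega\big(e^{ix_1^a/\sqrt n}\cdots e^{ix_r^a/\sqrt n}\big)\big]^n . \label{clt}
\end{equation}
Up to $O(n^{-3/2})$, the bracket equals
\begin{equation}
1-\frac1n\Big(\frac12\sum_k\|x_k^a\Omega\|^2+\sum_{k<l}\langle x_k^a\Omega|x_l^a\Omega\rangle\Big).
\end{equation}
As $n\to\infty$, Eq.~\eqref{clt} therefore tends to the Gaussian expression~\eqref{Weyl}.

Replace each ${\cal W}_h$ by $w_h$ in the four operators, and call the results $\hat A_i,\hat B_j$. They are Hermitian, and their norms are bounded by a constant $C\ge1$ that depends only on the coefficients $c$. We have shown that any finite set of their joint moments can be brought arbitrarily close to the free ones.

Finally, the function $\chi(t)=\max(-1,\min(t,1))$ is a uniform limit of polynomials on $[-C,C]$, and it leaves the original contractions unchanged. Hence $\chi(\hat A_i)$ and $\chi(\hat B_j)$ are admissible observables whose correlators approximate the free ones. This proves Eq.~\eqref{comparison}.

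\section{Bell-CHSH inequality violations}\label{S7}

We now work with the algebra ${\cal R}$ of $N$ currents. In this section $L=\ln(1/Md)$ is large, and $N=\lceil L\rceil$.

\subsection{Bob's operators}

Suppose that $A_1,A_2\in{\cal R}$ are Hermitian and anticommute, and that $A_1^2=A_2^2=\Pi$ is a projection. Alice measures $V_dA_iV_d^\dagger$. As in Refs.~\cite{SW12,Source}, Bob's operators are obtained by modular conjugation:
\begin{equation}
B_{1,2}=\frac{1}{\sqrt2}\,J(A_1\pm A_2)J .
\end{equation}
They are Hermitian contractions in ${\cal R}'$, and
\begin{equation}
\omega({\cal C})=\sqrt2\sum_i\langle JA_i\Omega|V_dA_i\Omega\rangle .
\end{equation}

For Hermitian $A\in{\cal R}$ and $\xi=\Delta^{1/4}A\Omega$, one has $\langle JA\Omega|A\Omega\rangle=\|\xi\|^2$. Since $J\xi=\xi$ and $JKJ=-K$, the spectral measure $\mu$ of $K$ in $\xi$ is even. From $A\Omega=e^{\pi K/2}\xi$ we then get
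\begin{align}
\|A\Omega\|^2-\|\xi\|^2&=\int(\cosh\pi t-1)\,d\mu(t)\nonumber\\
&\le\frac{\pi^2}{2}\!\int t^2\cosh\pi t\,d\mu(t)=\frac{\pi^2}{2}\|KA\Omega\|^2 .
\end{align}
The deficit is thus bounded by three terms:
\begin{align}
2\sqrt2-\omega({\cal C})\le\sqrt2\sum_i\Big[&\omega(1-\Pi)+\frac{\pi^2}{2}\|KA_i\Omega\|^2\nonumber\\
&+\|(V_d-1)A_i\Omega\|\Big]. \label{three}
\end{align}

\subsection{Alice's operators}

Fix the interval $[x_0,x_1]$ of the light ray, with
\begin{equation}
x_0=dL^6,\qquad x_1=\frac{1}{M^2dL^6},
\end{equation}
and let $\ell=\ln(x_1/x_0)=2L-12\ln L$. For $u$ supported in $[0,1]$, define
\begin{equation}
f_u(x)=\frac{1}{\sqrt{\ell x}}\;u\Big(\frac{\ln(x/x_0)}{\ell}\Big).
\end{equation}
The map $u\mapsto f_u$ is an isometry. Test functions spread in $\ln x$ were used for spinor fields in Ref.~\cite{DV}. We choose the sine profiles known from optimal quantum clocks~\cite{BDM},
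\begin{equation}
u_j(\sigma)=\sqrt2\sin(j\pi\sigma),\qquad j=1,2 .
\end{equation}
In this subsection and in Appendix~\ref{B}, the corresponding fermion modes are written $a_j=\psi(f_{u_j})$, with $n_j=a_j^\dagger a_j$.

These modes are charged and are not observables of the scalar theory. The same difficulty affects the vertex operators of Ref.~\cite{Vertex}, as explained in Ref.~\cite{Journey}. We therefore use the neutral combinations
\begin{align}
X&=a_1^\dagger a_2+a_2^\dagger a_1,\qquad Y=i(a_2^\dagger a_1-a_1^\dagger a_2),\nonumber\\
F&=n_1n_2+(1-n_1)(1-n_2).
\end{align}
Here $F$ is a projection, and
\begin{equation}
X^2=Y^2=1-F,\quad \{X,Y\}=0,\quad XF=YF=0 .
\end{equation}
Thus $X$ and $Y$ act as Pauli matrices when exactly one mode is occupied, which happens about half of the time. In the remaining cases we pass to the next current, as in von Neumann's procedure for unbiasing a coin~\cite{vN}:
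\begin{align}
A_1&=\sum_{s=1}^N F^{\otimes(s-1)}\otimes X\otimes1^{\otimes(N-s)},\nonumber\\
A_2&=\sum_{s=1}^N F^{\otimes(s-1)}\otimes Y\otimes1^{\otimes(N-s)} . \label{Alice}
\end{align}
These operators belong to ${\cal R}$, anticommute, and square to $\Pi=1-F^{\otimes N}$.

\subsection{Proof of parts (b) and (c)}

By Eq.~\eqref{Fermi}, $\omega(F)\to\frac12$ as $\ell\to\infty$. Hence $\omega(1-\Pi)=\omega(F)^N=o(L^{-2})$. The other two terms of Eq.~\eqref{three} are estimated in Appendix~\ref{B}, with the result
\begin{align}
\sum_i\|KA_i\Omega\|^2&\le\frac{1}{\ell^2}\Big(20\pi^2-\frac{256}{9}+o(1)\Big), \label{est1}\\
\|(V_d-1)A_i\Omega\|&=O(L^{-5/2}). \label{est2}
\end{align}
Since $\ell/L\to2$, we obtain
\begin{align}
2\sqrt2-\beta_N(Md)&\le\frac{\sqrt2\,\pi^2}{8L^2}\Big(20\pi^2-\frac{256}{9}+o(1)\Big)\nonumber\\
&=\frac{c_1+o(1)}{L^2}. \label{free}
\end{align}

If $m>0$, Eq.~\eqref{gap} allows $M=m$ in Eq.~\eqref{comparison}, and part (b) follows. If $m=0$, then zero is in the spectrum of $P_+P_-|_{\cal K}$ but is not an eigenvalue. We may then take $M>0$ arbitrarily small at fixed $d$. Equations~\eqref{comparison} and~\eqref{free} give part (c), and the theorem is proved.

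\subsection{The scalar field in $1+3$ dimensions}

For the free field $\varphi$ of Ref.~\cite{Source}, no central limit is needed. Choose real orthonormal functions $g_a$ on $\mathbb R^2$ whose Fourier transforms are smooth and supported in $|k_\perp|\le m$. Restricting the field to the null plane $x^0=x^1=x$~\cite{MTW}, set
\begin{equation}
\rho_a(x)=\frac{1}{\sqrt\pi}\,\partial_x\!\int d^2y\;g_a(y)\,\varphi(x,x,y).
\end{equation}
These are independent chiral currents. Their Weyl operators for $x>0$ belong to ${\cal A}(W_R)$, and the boosts act on them as dilations.

On one particle, $P_+=p$ and $P_-=(m^2+k_\perp^2)/p$. On the Fock space of the currents we thus have $P_+=Q_+$ and $\langle P_-\rangle\le2m^2\langle Q_-\rangle$. The estimates of Appendix~\ref{B} apply with $M^2=2m^2$, which shifts $L$ by a constant. The operators~\eqref{Alice} themselves then achieve the bound~\eqref{thmB}.

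\subsection{Sharpness of the constant $c_0$}

The data used in Section~\ref{S5} do not allow a constant larger than $c_0$. To see this, let ${\cal M}$ be generated by all $\psi(f)$ with $f\in L^2(\mathbb R_+)$, on the full fermionic Fock space. Let $P_+$ and $P_-$ be the second quantizations of $|p|$ and $M^2/|p|$. For $s\ge0$, the function $e^{-isM^2/p}$ is bounded and analytic in the upper half-plane, so $e^{-isP_-}$ maps ${\cal M}$ into itself, as does $e^{isP_+}$. This is the free Dirac field of mass $M$ in $1+1$ dimensions. Odd operators are admitted and Bob uses ${\cal M}'$, as in Ref.~\cite{SW12}.

Take $A_1=a_1+a_1^\dagger$ and $A_2=i(a_1^\dagger-a_1)$. Then $\Pi=1$ and $\|KA_i\Omega\|=\|u_1'\|/\ell=\pi/\ell$. The function $f=f_{u_1}$ satisfies $\|f'\|=O(1/x_0)$ and $|\hat f(p)|^2=O(x_1)$, so
\begin{align}
\|(V_d-1)A_i\Omega\|&\le\frac d2\|f'\|+\big\|\min\!\big(2,\tfrac{M^2d}{2|p|}\big)\hat f\big\|\nonumber\\
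&=O(L^{-3}).
\end{align}
Equation~\eqref{three} bounds the deficit by $(c_0+o(1))/L^2$. Together with Section~\ref{S5}, this gives the exact limit in this model:
\begin{equation}
\lim_{d\to0}\,L^2\big(2\sqrt2-\beta(d)\big)=c_0 .
\end{equation}

\section{Conclusions}\label{S8}

We have shown that the vacuum Bell-CHSH correlation between separated wedges approaches Tsirelson's bound at the rate $1/\ln^2(1/md)$. The dynamics enters the two bounds only through the mass gap. For this geometry the vacuum value is the smallest among all normal states~\cite{SW95,Summers}, so the violations in parts (b) and (c) occur in every normal state.

The approach is slow. For $md=10^{-20}$, roughly the pion mass times the Planck length, Eq.~\eqref{thmA} gives a deficit larger than $0.013$, while Eq.~\eqref{SWbound} gives about $2\times10^{-21}$. Similarly, no observables can reach the value $2.80027$ of Ref.~\cite{WeylPoly} unless $md<10^{-13}$.

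For nets obeying i)--iii), the leading constant is determined only within a factor $8.56$. We have not shown that $L^2(2\sqrt2-\beta(d))$ converges for the scalar field. Whether it does, and whether the limit is the same in all such theories, remain open questions.

\appendix

\section{An uncertainty relation for the rapidity}\label{A}

Let us prove Eq.~\eqref{unc}. For a bounded real Lipschitz function $w$, expanding $\int\|\xi'+w\xi\|^2d\theta\ge0$ and integrating by parts gives
\begin{equation}
\|K\xi\|^2\ge\int d\theta\,(w'-w^2)\,\|\xi(\theta)\|^2 .
\end{equation}
Put $\gamma=\pi/[2(L+4)]$, so that $q=\pi^2\gamma^2/2$. Define $R\in(0,\pi/2\gamma)$ by $\gamma\tan\gamma R=2/5$. Choose $w=\gamma\tan\gamma\theta$ for $|\theta|\le R$, and $w=\frac25\,{\rm sign}\,\theta$ elsewhere. Then
\begin{equation}
1+\frac{\pi^2}{2}(w'-w^2)=
\begin{cases}1+q,&|\theta|<R,\\ 1-2\pi^2/25,&|\theta|>R.\end{cases} \label{cases}
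\end{equation}
It suffices to show that this function dominates $(1+q)e^{-md\cosh\theta}$. This is clear for $|\theta|<R$.

Next, $\gamma R=\frac\pi2-\arctan\frac{5\gamma}{2}\ge\frac\pi2-\frac{5\gamma}{2}$, so $R\ge L+\frac32$. For $|\theta|>R$ we thus have $md\cosh\theta\ge e^{3/2}/2>2.24$. Since $L\ge0$, also $1+q<1.77$. Hence
\begin{equation}
(1+q)\,e^{-md\cosh\theta}<0.19<1-\frac{2\pi^2}{25},
\end{equation}
as required.

\section{Estimates for Alice's operators}\label{B}

Write $A^{(s)}$ for $A_1$ built from $s$ currents, so that
\begin{equation}
A^{(s)}=X\otimes1+F\otimes A^{(s-1)},\qquad A^{(0)}=0 . \label{rec}
\end{equation}
All these operators are contractions. The same recursion holds for $A_2$, with $Y$ in place of $X$. Below, $C$ denotes constants independent of $L$.

\subsection{The modular generator}

Dilations of $x$ translate the profile $u$. Let a dot denote the derivation $\psi(f_u)\mapsto\psi(f_{u'})$, acting on every current. The profiles $u_j$, extended by zero, have square integrable derivatives. Therefore
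\begin{equation}
\|KA_i\Omega\|^2=\ell^{-2}\,\omega(\dot A_i^2).
\end{equation}

We have $\langle u_2|u_1'\rangle=-\langle u_1|u_2'\rangle=\kappa$ with $\kappa=8/3$. The scalar products $\langle u_j|u_j'\rangle$ and $\langle u_1'|u_2'\rangle$ vanish. Thus
\begin{equation}
\dot a_1=\kappa a_2+r_1b_1,\qquad \dot a_2=-\kappa a_1+r_2b_2,
\end{equation}
where $a_1,a_2,b_1,b_2$ are four orthonormal fermion modes and $r_j^2=j^2\pi^2-\kappa^2$. Put $Z_j=1-2n_j$. Using $F=\frac12(1+Z_1Z_2)$ and $XZ_2=Z_1X$, one finds
\begin{align}
\dot X&=2\kappa(n_2-n_1)+(r_1b_1^\dagger a_2+r_2a_1^\dagger b_2+{\rm h.c.}),\nonumber\\
\dot Y&=-i(r_1b_1^\dagger a_2+r_2a_1^\dagger b_2)+{\rm h.c.},\nonumber\\
\dot F&=-r_1(b_1^\dagger a_1+{\rm h.c.})Z_2-r_2Z_1(b_2^\dagger a_2+{\rm h.c.}).
\end{align}

Let $\tau$ be the normalized trace on the four modes. Operators with different patterns of mode parities are orthogonal with respect to $\tau$. With $\Sigma=r_1^2+r_2^2=5\pi^2-2\kappa^2$, this gives
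\begin{align}
&\tau(\dot X^2)=2\kappa^2+\tfrac12\Sigma,\qquad \tau(\dot Y^2)=\tau(\dot F^2)=\tfrac12\Sigma,\nonumber\\
&\tau(\dot X\dot F)=\tau(\dot Y\dot F)=\tau(\dot FF)=0,\qquad\tau(F)=\tfrac12 .
\end{align}

On the profiles, the generator $k$ of Eq.~\eqref{Fermi} acts as $\pm i\ell^{-1}\partial_\sigma$. Hence $(1+e^{2\pi k})^{-1}\to\frac12$ strongly as $\ell\to\infty$, and $\omega\to\tau$ on the four modes by Wick's theorem. Let $\epsilon=o(1)$ bound $|\omega-\tau|$ on the operators $F$, $\dot X^2$, $\dot F^2$, $\{\dot X,\dot F\}$ and $\dot FF$.

Now differentiate Eq.~\eqref{rec}, square it, and use the independence of the currents. Write $G=A^{(s-1)}$ and $e_s=\omega\big((\dot A^{(s)})^2\big)$. Dilation invariance gives $\omega(\dot G)=0$, so
\begin{align}
e_s={}&\omega(\dot X^2)+\omega(\dot F^2)\,\omega(G^2)+\omega(F)\,e_{s-1}\nonumber\\
&+\omega(\{\dot X,\dot F\})\,\omega(G)+2\,{\rm Re}\big[\omega(\dot FF)\,\omega(G\dot G)\big].
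\end{align}
Since $2|\omega(G\dot G)|\le1+e_{s-1}$, it follows that
\begin{equation}
e_s\le\tau(\dot X^2)+\tau(\dot F^2)+4\epsilon+\big(\tfrac12+2\epsilon\big)e_{s-1}.
\end{equation}
Summing the geometric series, and repeating the argument with $Y$, we obtain uniformly in $N$
\begin{align}
\omega(\dot A_1^2)&\le4\kappa^2+2\Sigma+o(1)=10\pi^2+o(1),\nonumber\\
\omega(\dot A_2^2)&\le2\Sigma+o(1)=10\pi^2-\tfrac{256}{9}+o(1).
\end{align}
This proves Eq.~\eqref{est1}.

\subsection{The translation}

From $|e^{it}-1|^2\le2|t|$ we get
\begin{equation}
\|(V_d-1)A_i\Omega\|^2\le d\,\langle A_i\Omega|(Q_++M^2Q_-)A_i\Omega\rangle . \label{energy}
\end{equation}
The commutator with $Q_+$ differentiates the test functions, and $\|f_{u_j}'\|\le C/x_0$. The recursion~\eqref{rec} then gives $\|[Q_+,A_i]\|\le CN/x_0$. The same bound holds for the expectation value of $Q_+$ in $A_i\Omega$.

For $Q_-$, differentiating Eq.~\eqref{gauge} yields
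\begin{align}
[\rho_p,\psi(f)]&=-\psi(e^{ipx}f),\nonumber\\
[\rho_p,\psi(f)^\dagger]&=\psi(e^{-ipx}f)^\dagger .
\end{align}
These relations hold after smearing in $p$, and their right-hand sides are bounded operators, norm continuous in $p$. On a neutral monomial the constant part of $e^{\pm ipx}$ cancels, so we may replace it by $e^{\pm ipx}-1$. Since $x\le x_1$ on the supports, the commutators of $\rho_p$ with $X$, $Y$ and $F$ have norm at most $C\min(2,px_1)$.

Singling out the $a$-th current in Eq.~\eqref{Alice}, we can write
\begin{equation}
A_1=A^{(a-1)}\!\otimes1+F^{\otimes(a-1)}\otimes\big(X\otimes1+F\otimes A^{(N-a)}\big),
\end{equation}
and similarly for $A_2$. Therefore, for $p>0$,
\begin{equation}
\|\rho_{a,p}A_i\Omega\|=\|[\rho_{a,p},A_i]\Omega\|\le C\min(2,px_1).
\end{equation}
Inserting this into Eq.~\eqref{Q}, we find
\begin{equation}
\langle A_i\Omega|Q_-A_i\Omega\rangle\le C^2N\!\int_0^\infty\!\frac{dp}{p^2}\min(2,px_1)^2=4C^2Nx_1 .
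\end{equation}
Finally, $d/x_0=M^2dx_1=L^{-6}$ and $N=\lceil L\rceil$. The right-hand side of Eq.~\eqref{energy} is thus $O(L^{-5})$, which proves Eq.~\eqref{est2}.

\end{document}
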